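# On the Maximality of Subcomplete Forcing

Claude

*Autonomous unpublished manuscript*

## Abstract

Jensen's subcomplete forcing axiom $\mathsf{SCFA}$ is a fragment of Martin's Maximum that is compatible with $\Diamond$. Martin's Maximum is the forcing axiom for a class described by a preservation property, and that class cannot be enlarged. We show that $\mathsf{SCFA}$ has both features in the model Jensen built for it. There, a forcing notion is subcomplete if and only if it preserves every $\Diamond$-sequence, if and only if its forcing axiom holds. So, relative to a supercompact cardinal, $\Diamond$ is consistent with the forcing axiom for all forcing notions that preserve $\Diamond$-sequences.

The proof goes through Jech's cut and choose game. We show in $\mathsf{ZFC}$ that a forcing is subcomplete whenever Choose wins this game, and that subcomplete forcing creates no winning strategy for Choose in a game of length $\omega$ on the reals. The second result yields a game reflection principle in Jensen's model. Under $\mathsf{CH}$ and this principle, every forcing axiom that holds is a fragment of $\mathsf{SCFA}$.

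## Introduction

The subcomplete forcing notions of Jensen [Jen14] add no reals and can be iterated with revised countable support. They include the countably closed forcings, Prikry forcing and, under $\mathsf{CH}$, Namba forcing. Their forcing axiom $\mathsf{SCFA}$ has many consequences of Martin's Maximum, yet is consistent with $\Diamond$ [Jen09]. The definition of the class is designed to make the iteration theorem work. It does not say which forcings the class ought to contain, or whether it is as large as it could be.

For semiproper forcing both questions have a classical answer. Foreman, Magidor and Shelah [FMS88] showed that in the standard model of the semiproper forcing axiom, a forcing is semiproper exactly when it preserves stationary subsets of $\omega_1$. No other forcing can satisfy a forcing axiom, and this makes Martin's Maximum maximal.

Under $\mathsf{CH}$ the picture has been less clear. Asperó, Larson and Moore [ALM13] found two $\Pi_2$ statements about $H_{\omega_2}$, each forceable with $\mathsf{CH}$, which together refute it. Sakai [Sak26] showed that $\mathsf{SCFA}+\Diamond$ is consistent with the forcing axiom for a wider class. Minden [Min17] proved that subcomplete forcing preserves many properties of $\omega_1$-trees, and asked whether it preserves Aronszajn trees of height and width $\omega_1$. Fuchs and Minden [FM18] showed that under $\mathsf{CH}$ this is equivalent to the bounded form of $\mathsf{SCFA}$. We prove that in Jensen's model this preservation property characterizes subcompleteness.

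**Main Theorem.** *In Jensen's model of $\mathsf{SCFA}+\Diamond$, obtained from a supercompact cardinal, the following are equivalent for every forcing notion $\mathbb P$.*

1. *$\mathbb P$ is subcomplete.*
2. *Choose wins the cut and choose game on $\mathbb P$.*
3. *The forcing axiom holds for $\mathbb P$ below every condition.*
4. *$H_{\omega_2}\preccurlyeq_{\Sigma_1}H_{\omega_2}^{V[G]}$ for every generic $G\subseteq\mathbb P$.*
5. *$\mathbb P$ adds no reals and no cofinal branch to an $(\omega_1,{\le}\omega_1)$-Aronszajn tree.*
6. *$\mathbb P$ preserves every $\Diamond$-sequence.*

Subcompleteness is meant in Jensen's original sense, with the condition on Skolem hulls. Thus $\Diamond$-sequences are to subcomplete forcing what stationary sets are to semiproper forcing.

Section 1 fixes the terminology. Section 2 contains the two $\mathsf{ZFC}$ theorems that connect subcompleteness with games. The cut and choose game is due to Jech [Jec84], and Zapletal [Zap95] proved that an algebra on which Choose wins is semiproper. In 2.1 we show that it is subcomplete, and in 2.2 that subcomplete forcing creates no winning strategies for Choose in small games. In Section 3 such strategies are obtained from the preservation of trees or of $\Diamond$-sequences.

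In Section 4 we introduce a reflection principle $\mathsf{GR}$, modeled on the game reflection principle of König [Kön04]. In 4.2 the equivalences are derived from $\mathsf{SCFA}+\Diamond+\mathsf{GR}$, and in 4.3 we show that Jensen's model satisfies $\mathsf{GR}$. That argument adapts one of Zapletal [Zap95] and Levine [Lev26], who used the Lévy collapse to make Choose win on all sufficiently distributive algebras. Finally, 4.4 shows that $\mathsf{GR}$ cannot be dropped.

## 1 Preliminaries

We use the following conventions, mostly as in [Min17].

- A forcing notion $\mathbb P$ is a separative partial order with top element $1$. It is dense in its Boolean completion $\mathrm{BA}(\mathbb P)$. We identify a generic filter with the ultrafilter it generates. For $a\in \mathrm{BA}(\mathbb P)$, put $a^1=a$ and $a^0=\neg a$.
- $\delta(\mathbb P)$ is the least size of a dense subset of $\mathbb P$. Every antichain has size at most $\delta(\mathbb P)$.
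- $L_\tau[A]$ is regarded as a structure with a predicate for $A$. We write $\sigma:\overline N\prec N$ for an elementary embedding, and $\mathrm{Sk}^N(X)$ for the least elementary substructure of $N$ that includes $X$.
- $\mathsf{FA}(\mathbb P)$ says that for every $p\in\mathbb P$ and every family of $\omega_1$ dense sets, some filter contains $p$ and meets all of them. $\mathsf{SCFA}$ asserts the case $p=1$ for all subcomplete $\mathbb P$.
- A $\Diamond$-sequence is a sequence of functions $d_\alpha\in 2^\alpha$, for $\alpha<\omega_1$, such that every $f\in 2^{\omega_1}$ satisfies $f{\restriction}\alpha=d_\alpha$ for stationarily many $\alpha$.
- An $(\omega_1,{\le}\omega_1)$-Aronszajn tree has height $\omega_1$, levels of size at most $\omega_1$, and no cofinal branch.

### 1.1 Fullness and Subcompleteness

**Definition 1.1.** A transitive structure $\overline N\models\mathsf{ZFC}^-$ is ***full*** if there is a $\gamma$ such that $\mathfrak A=L_\gamma(\overline N)$ satisfies $\mathsf{ZFC}^-$, and $\mathrm{range}(f)\in\overline N$ whenever $f\in\mathfrak A$ maps an element of $\overline N$ into $\overline N$. Here $\mathfrak A$ is built over the structure $\overline N$, so the predicate of $\overline N$ is an element of $\mathfrak A$.

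**Lemma 1.2.** *Let $\mathfrak A$ witness that $\overline N$ is full, and let $x\in\overline N$. Every function $f:x\to\overline N$ in $\mathfrak A$ belongs to $\overline N$. So does every subset of $x$ in $\mathfrak A$.*

*Proof.* The function $f$ is the range of $y\mapsto\langle y,f(y)\rangle$. A nonempty subset of $x$ is the range of a function on $x$. ∎

The next fact is the usual source of full models; see [Min17, Section 1.2].

**Fact 1.3.** Let $\tau$ be regular and uncountable, $A\subseteq\tau$ and $N=L_\tau[A]$. If $Z\preccurlyeq L_{\tau^+}(N)$ is countable and $N\in Z$, then the transitive collapse of $Z\cap N$ is full.

**Definition 1.4 (Jensen).** Let $\delta=\delta(\mathbb P)$. The ***standard setup*** for $\mathbb P$ and $\theta$ consists of:

- $\mathbb P\in H_\theta\subseteq N=L_\tau[A]\models\mathsf{ZFC}^-$, with $\tau>\theta$ and $A\subseteq\tau$;
- $\sigma:\overline N\prec N$, with $\overline N$ countable and full;
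- $\sigma(\overline\theta,\overline{\mathbb P},\overline s)=\theta,\mathbb P,s$, for some $s\in N$.

The forcing $\mathbb P$ is ***subcomplete*** if the following holds for all sufficiently large $\theta$. Given the standard setup and a filter $\overline G\subseteq\overline{\mathbb P}$ generic over $\overline N$, some $p\in\mathbb P$ forces that there is a $\sigma'\in V[G]$ with

1. $\sigma':\overline N\prec N$;
2. $\sigma'(\overline\theta,\overline{\mathbb P},\overline s)=\theta,\mathbb P,s$;
3. $\mathrm{Sk}^N(\delta\cup\mathrm{range}(\sigma'))=\mathrm{Sk}^N(\delta\cup\mathrm{range}(\sigma))$;
4. $\sigma'[\overline G]\subseteq G$.

**Fact 1.5 (Jensen [Jen09, Jen14]).** Countably closed forcing is subcomplete. Subcomplete forcing adds no reals. If $\Diamond$ holds, then it holds in every subcomplete extension.

### 1.2 Games

**Definition 1.6.** Let $X$ and $W$ be sets. In round $n<\omega$ of the game $\mathcal G(X,W)$, the player Cut plays some $x_n\in X$, and the player Choose answers with some $e_n\in 2$. Choose wins if $\langle (x_n,e_n)\mid n<\omega\rangle\in W$. A strategy for Choose is a function $\Sigma:X^{<\omega}\to 2$.

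When such a game is played in a forcing extension, $X$ and $W$ remain the ground model sets.

**Definition 1.7.** Let $\mathbb B=\mathrm{BA}(\mathbb P)$ and $0\ne b\in\mathbb B$. Let $W_b$ be the set of plays $\langle(a_n,e_n)\mid n<\omega\rangle$ with $a_n\in\mathbb B$ and
$$b\wedge\bigwedge_{n<\omega}a_n^{e_n}\neq 0 .$$
Then $\mathcal G(\mathbb B,W_b)$ is the ***cut and choose game*** below $b$.

- ***Choose wins on $\mathbb P$*** if she has a winning strategy in $\mathcal G(\mathbb B,W_b)$ for every $b\neq0$.
- ***Choose wins locally on $\mathbb P$*** if she has a winning strategy in $\mathcal G(Y,W_b)$ for every $b\ne 0$ and every $Y\subseteq\mathbb B$ of size at most $\mathfrak c=2^{\aleph_0}$.

A strategy that wins below $b$ also wins below $1$. If Choose wins on $\mathbb P$, then she wins on each cone $\mathbb P_{\le p}$ and on each complete subalgebra of $\mathbb B$.

## 2 Subcomplete Forcing and Games

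### 2.1 From Strategies to Subcompleteness

A strategy lets Choose settle countably many questions about the generic filter in a consistent way. To build $\sigma'$, we need questions whose answers describe $\overline N$ and a filter $\overline G$ given in advance. An auxiliary closed game supplies them. It takes the place of the Barwise theory in the usual proofs of subcompleteness.

**Theorem 2.1.** *If Choose wins on $\mathbb P$, then $\mathbb P$ is subcomplete.*

*Proof.* Let $\mathbb B=\mathrm{BA}(\mathbb P)$ and $\delta=\delta(\mathbb P)$. Let $\theta$ be uncountable with $\mathbb P,\mathbb B\in H_\theta$. Then $H_\theta$ contains all subsets of $\mathbb B$, all strategies and all plays.

Assume the standard setup, and let $\overline G$ be generic over $\overline N$. The algebra $\mathbb B$ is definable in $N$ from $\mathbb P$; write $\overline{\mathbb B}$ for its preimage. Let $\mathfrak A$ witness that $\overline N$ is full. By Lemma 1.2, $\mathfrak A$ and $\overline N$ have the same subsets of $\overline{\mathbb B}$, the same strategies and the same plays. Hence Choose wins on $\overline{\mathbb P}$ in $\mathfrak A$, and every filter generic over $\overline N$ is generic over $\mathfrak A$. The canonical well-order of $\overline N$ belongs to $\mathfrak A$.

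**Terms and tests.** A *term* is a function $t\in\overline N$ whose domain is a maximal antichain of $\overline{\mathbb P}$. For generic $H$, put $t^H=t(p)$, where $p$ is the unique element of $H\cap\mathrm{dom}(t)$. Write $\check a$ for the term with domain $\{1\}$ and value $a$.

A *test* is either a formula in the language of $N$ or an expression "$v_i\in\dot G$". Tests are evaluated in $(\overline N,H)$, with $H$ interpreting $\dot G$.

Given a test $\varphi(v_0,\dots,v_k)$ and terms $t_0,\dots,t_k$, let $\|\varphi(\vec t\,)\|\in\overline{\mathbb B}$ be the join of all $p\in\overline{\mathbb P}$ that lie below some $p_i\in\mathrm{dom}(t_i)$ for each $i\le k$, where

- $\overline N\models\varphi(t_0(p_0),\dots,t_k(p_k))$, if $\varphi$ is a formula;
- $t_i(p_i)\in\overline{\mathbb P}$ and $p\le t_i(p_i)$, if $\varphi$ is "$v_i\in\dot G$".

For every generic $H$,
$$\|\varphi(\vec t\,)\|\in H\iff(\overline N,H)\models\varphi(t_0^H,\dots,t_k^H).\tag{1}$$
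For each fixed $\varphi$ this value is definable over $\overline N$. So $\sigma$ sends it to the value defined in the same way over $N$ from $\sigma(\vec t\,)$. That value satisfies the analogue of (1) for $N$ and filters generic over $V$.

Fix a recursive list $\langle\varphi_n\mid n<\omega\rangle$ of all tests in which the free variables of $\varphi_n$ are among $v_0,\dots,v_{2n+2}$.

**The matching game.** Let $\Sigma\in\overline N$ be a strategy for Choose on $\overline{\mathbb B}$, and let $H$ be generic. The game $\mathcal M_\Sigma$ is played in $\mathfrak A[H]$. Put $a_0=\langle\overline\theta,\overline{\mathbb P},\overline s\rangle$ and $t_0=\check a_0$.

In round $n$, player I plays any $a_{2n+1}\in\overline N$. Player II answers with a term $t_{2n+1}$ such that $a_{2n+1}\in\mathrm{range}(t_{2n+1})$. We then set
$$a_{2n+2}=\mathrm{range}(t_{2n+1}),\qquad t_{2n+2}=\check a_{2n+2},$$
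$$c_n=\|\varphi_n(t_0,\dots,t_{2n+2})\|,\qquad e_n=\Sigma(c_0,\dots,c_n).$$
Player II *survives* round $n$ if
$$e_n=1\iff(\overline N,H)\models\varphi_n(a_0,\dots,a_{2n+2}).\tag{2}$$
She wins if she survives every round. The $t_i$, $c_n$ and $e_n$ depend only on II's moves and not on $H$.

The game is closed for II, and its moves come from a well-ordered set. So it is determined in $\mathfrak A[H]$. When I wins, he has a canonical winning strategy: play the least move that lowers the ordinal rank of the position.

*Claim.* Let $p\in\overline{\mathbb P}$, and suppose that $\Sigma$ wins the cut and choose game below $p$ in $\mathfrak A$. Then $p$ does not force over $\mathfrak A$ that I wins $\mathcal M_\Sigma$.

*Pf.* Suppose it does. We regard I's canonical strategy as a function from finite sequences of terms into $\overline N$, with a default value where the rule does not apply. Working in $\mathfrak A$, define terms $t_1,t_3,\dots$ by recursion. Let $t_{2n+1}$ be the least term such that

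> $p$ forces that $t_{2n+1}^H$ is I's move after II has played $t_1,t_3,\dots,t_{2n-1}$.

To see that there is one, take a maximal antichain of conditions that either are incompatible with $p$, or extend $p$ and decide this move. Send each condition of the second kind to the move it decides, and the others to $\emptyset$. This function lies in $\overline N$ by Lemma 1.2.

The resulting sequence $\langle(c_n,e_n)\mid n<\omega\rangle$ belongs to $\mathfrak A$ and follows $\Sigma$. Therefore $p\wedge\bigwedge_n c_n^{e_n}\neq0$. Let $H$ be a generic filter containing this meet.

In $\mathfrak A[H]$, let I follow his strategy and let II play $t_1,t_3,\dots$. Then $a_i=t_i^H$ for all $i$, so II's moves are legal. By (1), $\varphi_n(\vec a)$ holds exactly when $c_n\in H$, and this happens exactly when $e_n=1$. So II survives every round against a winning strategy for I, a contradiction. ⊣

By the Claim, densely many conditions force that II wins $\mathcal M_\Sigma$ for some $\Sigma$ that wins the cut and choose game below $1$. Fix such a $\Sigma$ for which II has a winning strategy in $\mathfrak A[\overline G]$.

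**The embedding.** In $V$, let I enumerate $\overline N$ against this strategy. Every finite position of the resulting play lies in $\mathfrak A[\overline G]$, so II survives every round. We obtain $a_i,t_i,c_n,e_n$ satisfying (2) with $H=\overline G$.

The strategy $\sigma(\Sigma)$ wins the cut and choose game below $1$ in $N$. It does so in $V$ as well, because $N$ contains all plays. The play $\langle(\sigma(c_n),e_n)\mid n<\omega\rangle$ follows $\sigma(\Sigma)$. So there is a $p\in\mathbb P$ with
$$p\le\bigwedge_{n<\omega}\sigma(c_n)^{e_n}.$$
Let $G\ni p$ be generic over $V$, and put $a_i'=\sigma(t_i)^G$. For every $n$,
$$(\overline N,\overline G)\models\varphi_n(\vec a)\iff e_n=1\iff\sigma(c_n)\in G\iff(N,G)\models\varphi_n(\vec a\,').$$
Every test occurs in the list, and the $a_i$ enumerate $\overline N$. Hence $\sigma'(a_i)=a_i'$ defines an elementary embedding $\sigma':\overline N\prec N$ in $V[G]$ with $\sigma'[\overline G]\subseteq G$. Since $t_0=\check a_0$, we have $\sigma'(a_0)=\sigma(a_0)$. This gives conditions 1, 2 and 4 of Definition 1.4.

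For condition 3, let $a\in\overline N$, say $a=a_{2n+1}$, and put $u=a_{2n+2}$. Then $a\in u$, and $\sigma'(u)=\sigma(u)$ because $t_{2n+2}=\check u$. The set $u$ is the range of a function on an antichain, so $\sigma(u)$ has size at most $\delta$ in $N$. Both Skolem hulls contain $\sigma(u)$ and include $\delta$, so both include $\sigma(u)$. In particular both contain $\sigma(a)$ and $\sigma'(a)$. As $a$ was arbitrary, the hulls are equal. ∎

### 2.2 From Subcompleteness to Strategies

For countably closed forcing the following is standard; compare [Lev26].

**Lemma 2.2.** *If Choose has a winning strategy in $\mathcal G(X,W)$ in some countably closed extension, then she has one in $V$.*

*Proof.* Let $r$ force that $\dot\Sigma$ is winning. In round $n$, Choose extends her previous condition, starting from $r$, to decide $\dot\Sigma(x_0,\dots,x_n)$, and answers accordingly. A lower bound of her conditions forces that the play follows $\dot\Sigma$. So the play is in $W$. ∎

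With subcomplete forcing there may be no lower bound. If the moves are reals, the embedding $\sigma'$ serves instead.

**Theorem 2.3.** *Let $|X|\le\mathfrak c$. If Choose has a winning strategy in $\mathcal G(X,W)$ in some subcomplete extension, then she has one in $V$.*

*Proof.* We may assume $X\subseteq 2^\omega$. Let $\mathbb R$ be subcomplete, and let $r\in\mathbb R$ force that $\dot\Sigma$ is winning. Take $\theta$ large enough for Definition 1.4, with $\dot\Sigma\in H_\theta$. Take a regular $\tau>\theta$ and $A\subseteq\tau$ with $H_\theta\subseteq N=L_\tau[A]$.

Choose plays as follows. When Cut plays $x_n$, she picks

- a countable $Z_n\preccurlyeq L_{\tau^+}(N)$ that includes the earlier $Z_m$ and contains $N,\theta,\mathbb R,r,\dot\Sigma$ and $x_n$;
- an enumeration $\langle D^n_k\mid k<\omega\rangle$ of the dense open subsets of $\mathbb R$ in $Z_n$;
- a condition $r_n\in Z_n$ that lies below $r$ and the earlier $r_m$, belongs to $D^m_k$ for all $m,k\le n$, and decides $\dot\Sigma(x_0,\dots,x_n)$.

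Her answer $e_n$ is the value decided.

Consider a complete play, and let $Z=\bigcup_nZ_n$. Let $\sigma:\overline N\prec N$ invert the collapse of $Z\cap N$. By Fact 1.3, $\overline N$ is full. The conditions $\overline r_n=\sigma^{-1}(r_n)$ generate a filter $\overline G$ that is generic over $\overline N$.

Apply subcompleteness with $s=\langle r,\dot\Sigma\rangle$ to get a generic $G$ and an embedding $\sigma'\in V[G]$. Both $\sigma$ and $\sigma'$ fix every real of $\overline N$, and they agree on the preimages of $\mathbb R$, $r$ and $\dot\Sigma$. By elementarity, $\sigma'(\overline r_n)$ extends $r$ and forces $\dot\Sigma(x_0,\dots,x_n)=e_n$. These conditions all belong to $G$. So the play follows the winning strategy $\dot\Sigma^G$, and therefore lies in $W$. ∎

**Corollary 2.4.** *If $\mathbb P$ is subcomplete, then Choose wins locally on $\mathbb P$.*

*Proof.* Fix $b\neq0$ and $Y\subseteq\mathrm{BA}(\mathbb P)$ of size at most $\mathfrak c$. Let $G\ni b$ be generic. In $V[G]$, let Choose answer $1$ exactly to the elements of $G$. No reals are added, so every play lies in $V$. By genericity the meet of her choices is in $G$, so the play is in $W_b$. Now apply Theorem 2.3. ∎

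## 3 Trees and Diamond Sequences

We first recall what a forcing axiom entails.

**Fact 3.1 (Bagaria [Bag00]).** If $\mathsf{FA}(\mathbb P)$ holds, then $H_{\omega_2}\preccurlyeq_{\Sigma_1}H_{\omega_2}^{V[G]}$ for every generic $G\subseteq\mathbb P$.

**Lemma 3.2.** *Assume $\mathsf{CH}$, and suppose $H_{\omega_2}\preccurlyeq_{\Sigma_1}H_{\omega_2}^{V[G]}$. Then $V[G]$ has no new reals and no cofinal branch through an $(\omega_1,{\le}\omega_1)$-Aronszajn tree of $V$. Every $\Diamond$-sequence of $V$ remains one in $V[G]$.*

*Proof.* Each failure is a $\Sigma_1$ statement with parameters in $H_{\omega_2}$. The parameters are $\omega_1$ together with, respectively, the set of ground model reals, a copy of the tree on $\omega_1$, or the $\Diamond$-sequence. ∎

In the other direction, these preservation properties give strategies for Choose. Let $0\ne b\in\mathrm{BA}(\mathbb P)$, and let $Y=\{a_\xi\mid\xi<\omega_1\}\subseteq\mathrm{BA}(\mathbb P)$. The *tree of consistent answers* is
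$$T=\Big\{t\in2^{<\omega_1}\ \Big|\ b\wedge\bigwedge_{\xi\in\mathrm{dom}(t)}a_\xi^{t(\xi)}\neq0\Big\}.$$

**Lemma 3.3.** *Suppose that $\mathbb P$ adds no reals.*

1. *The element $b$ forces that $T$ has a cofinal branch. In particular $T$ has height $\omega_1$.*
2. *If $T$ has a cofinal branch in $V$, then Choose has a winning strategy in $\mathcal G(Y,W_b)$.*

*Proof.* Let $G\ni b$ be generic, and put $f_G(\xi)=1$ exactly when $a_\xi\in G$. Each $f_G{\restriction}\alpha$, for $\alpha<\omega_1$, is in $V$. The corresponding meet is then in $G$, so $f_G{\restriction}\alpha\in T$. This proves 1.

For 2, let $f\in2^{\omega_1}$ be a cofinal branch. Choose answers $a\in Y$ with $f(\xi)$, where $\xi$ is least with $a=a_\xi$. The indices used in a play are bounded by some $\alpha<\omega_1$, and $f{\restriction}\alpha\in T$. So she wins. ∎

**Theorem 3.4.** *Assume $\mathsf{CH}$. Choose wins locally on $\mathbb P$ under either of the following hypotheses.*

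*(a) $\mathbb P$ adds no reals and no cofinal branch to an $(\omega_1,{\le}\omega_1)$-Aronszajn tree.*

*(b) $\Diamond$ holds, and $\mathbb P$ preserves every $\Diamond$-sequence.*

*Proof.* Under (b) no reals are added either, since every real of the extension is an initial segment of an entry of a ground model $\Diamond$-sequence. Fix $b$ and $Y$, and let $T$ be as above. By Lemma 3.3 it is enough to show that $T$ has a cofinal branch in $V$. Suppose it has none.

Under $\mathsf{CH}$, $T$ is then an $(\omega_1,{\le}\omega_1)$-Aronszajn tree to which $\mathbb P$ adds a cofinal branch. This contradicts (a).

Assume (b), and let $\langle d_\alpha\mid\alpha<\omega_1\rangle$ be a $\Diamond$-sequence. Write $0_\alpha$ for the constant zero function on $\alpha$. Since $T$ has no cofinal branch, there is an $\alpha_0$ such that $0_\alpha\notin T$ for all $\alpha\ge\alpha_0$. Put
$$d'_\alpha=\begin{cases}d_\alpha&\text{if }d_\alpha\notin T,\\ 0_\alpha&\text{if }d_\alpha\in T.\end{cases}$$
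Every $f\in2^{\omega_1}$ in $V$ eventually leaves $T$. From then on, $f{\restriction}\alpha=d_\alpha$ implies $f{\restriction}\alpha=d'_\alpha$. So $\langle d'_\alpha\mid\alpha<\omega_1\rangle$ is a $\Diamond$-sequence.

But $d'_\alpha\notin T$ for all $\alpha\ge\alpha_0$. Hence this sequence never guesses the branch $f_G$ beyond $\alpha_0$. This contradicts (b). ∎

## 4 Maximality among Forcing Axioms

### 4.1 The Game Reflection Principle

**Definition 4.1.** $\mathsf{GR}$ is the following statement. For all $X$ and $W$, if Choose has a winning strategy in $\mathcal G(Y,W)$ for every $Y\subseteq X$ of size at most $\mathfrak c$, then she has one in $\mathcal G(X,W)$.

**Theorem 4.2.** *Assume $\mathsf{GR}$. Then $\mathbb P$ is subcomplete if and only if Choose wins on $\mathbb P$, if and only if Choose wins locally on $\mathbb P$.*

*Proof.* Subcompleteness gives a local win by Corollary 2.4. A local win gives a win by $\mathsf{GR}$. A win gives subcompleteness by Theorem 2.1. ∎

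So under $\mathsf{GR}$, whether a forcing is subcomplete depends only on the subsets of $\mathfrak c$ that it adds.

**Corollary 4.3.** *Assume $\mathsf{GR}$. Then $\mathbb P$ is subcomplete if and only if every complete subalgebra of $\mathrm{BA}(\mathbb P)$ generated by at most $\mathfrak c$ elements is subcomplete. Every forcing that adds no subset of $\mathfrak c$ is subcomplete.*

*Proof.* A win passes to complete subalgebras. Conversely, the game $\mathcal G(Y,W_b)$ takes place in the complete subalgebra generated by $Y\cup\{b\}$. If no subset of $\mathfrak c$ is added, a single condition below $b$ decides all elements of $Y$, and Choose can follow it. ∎

### 4.2 The Maximality of the Subcomplete Forcing Axiom

**Theorem 4.4.** *Assume $\mathsf{CH}+\mathsf{GR}$. Each of statements 3, 4 and 5 of the Main Theorem implies that $\mathbb P$ is subcomplete. If $\Diamond$ holds, so does statement 6.*

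*Proof.* Statement 3 implies 4 by Fact 3.1, and 4 implies 5 by Lemma 3.2. By Theorem 3.4, statement 5 implies that Choose wins locally, and so does statement 6 under $\Diamond$. Now apply Theorem 4.2. ∎

**Theorem 4.5.** *Assume $\mathsf{SCFA}+\Diamond+\mathsf{GR}$. Then statements 1–6 of the Main Theorem are equivalent.*

*Proof.* Statements 1 and 2 are equivalent by Theorem 4.2. If 2 holds, then Choose wins on every cone $\mathbb P_{\le p}$. Each cone is then subcomplete by Theorem 2.1, so $\mathsf{SCFA}$ gives 3. Statement 3 implies 4 by Fact 3.1. Statement 4 implies 5 and 6 by Lemma 3.2. Each of 5 and 6 implies 1 by Theorem 4.4. ∎

The same bound applies to the resurrection axiom $\mathsf{RA}_\Gamma(H_{\omega_2})$ and the maximality principle $\mathsf{MP}_\Gamma(H_{\omega_2})$ studied in [Min17, Chapter 4]. The first says that every extension by a forcing in $\Gamma$ has a further such extension whose $H_{\omega_2}$ is an elementary extension of $H_{\omega_2}^V$. The second says that a statement with parameters in $H_{\omega_2}$ is true if some forcing in $\Gamma$ makes it hold in all further extensions by forcings in $\Gamma$.

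**Corollary 4.6.** *Assume $\mathsf{CH}+\mathsf{GR}$, and let $\Gamma$ be a definable class of forcing notions closed under taking cones. If the forcing axiom for $\Gamma$, or $\mathsf{RA}_\Gamma(H_{\omega_2})$, or $\mathsf{MP}_\Gamma(H_{\omega_2})$ holds, then every member of $\Gamma$ is subcomplete.*

*Proof.* By Theorem 4.4 it is enough to verify statement 4 for each $\mathbb P\in\Gamma$. For the forcing axiom this is Fact 3.1. For the other two principles, a $\Sigma_1$ statement that has been forced remains true in all further extensions. Either principle then makes it true in $V$, and so in $H_{\omega_2}$ by Lévy absoluteness. ∎

### 4.3 Consistency of Game Reflection

We recall Jensen's construction. Let $\kappa$ be supercompact. Let $\ell:\kappa\to V_\kappa$ be a Laver function [Lav78]: for every set $x$ and every cardinal $\nu$ there is a $j:V\to M$ with critical point $\kappa$ such that $j(\kappa)>\nu$, $M^\nu\subseteq M$ and $j(\ell)(\kappa)=x$.

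Let $\langle\mathbb P_\alpha\mid\alpha\le\kappa\rangle$ be the revised countable support iteration with
$$\mathbb P_{\alpha+1}=\mathbb P_\alpha*\dot{\mathbb Q}_\alpha*\mathrm{Coll}(\omega_1,\omega_1+|\mathbb P_\alpha|).$$
Here $\dot{\mathbb Q}_\alpha=\ell(\alpha)$ if this is a $\mathbb P_\alpha$-name for a subcomplete forcing, and $\dot{\mathbb Q}_\alpha$ is trivial otherwise. By *Jensen's model* we mean a generic extension by $\mathbb P_\kappa$.

**Fact 4.7 (Jensen [Jen09, Jen14]).** The forcing $\mathbb P_\kappa$ is the direct limit of the earlier stages, has size $\kappa$, and is $\kappa$-cc. For every $\alpha<\kappa$, the quotient $\mathbb P_\kappa/G_\alpha$ is subcomplete in $V[G_\alpha]$. Jensen's model satisfies $\mathsf{SCFA}$, $\Diamond$ and $\kappa=\omega_2$.

**Theorem 4.8.** *Jensen's model satisfies $\mathsf{GR}$.*

*Proof.* Let $G\subseteq\mathbb P_\kappa$ be generic. In $V[G]$, suppose Choose has a winning strategy in $\mathcal G(Y,W)$ for every $Y\subseteq X$ of size at most $\mathfrak c=\omega_1$. We may assume that $X$ is a cardinal $\lambda\ge\kappa$ and that $W\subseteq(\lambda\times2)^\omega$.

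Choose $j:V\to M$ as above, with $\nu=2^\lambda$ and with $j(\ell)(\kappa)$ a name for $\mathrm{Coll}(\omega_1,\lambda)$. By the chain condition, $M[G]$ is closed under $\nu$-sequences in $V[G]$. So it contains $W$ and all plays of the game. In $M$ we have
$$j(\mathbb P_\kappa)\cong\mathbb P_\kappa*\dot{\mathbb C}*\dot{\mathbb R},$$
where $\mathbb C$ is countably closed and collapses $\lambda$ to $\omega_1$. By Fact 4.7 and elementarity, $\dot{\mathbb R}$ is forced over $M$ to be subcomplete.

Let $g*h\subseteq\mathbb C*\dot{\mathbb R}$ be generic over $V[G]$. Since $j$ fixes $G$ pointwise, it lifts to
$$j:V[G]\to M^*=M[G*g*h].$$

*Claim.* Choose has a winning strategy in $\mathcal G(\lambda,W)$ in $M^*$.

*Pf.* The map $j{\restriction}\lambda$ is in $M$, and $j[\lambda]$ has size $\omega_1$ in $M^*$. By elementarity, Choose has a winning strategy in $\mathcal G(j[\lambda],j(W))$ in $M^*$. Pull it back along $j{\restriction}\lambda$ to a strategy $\Sigma\in M^*$ on $\lambda$.

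Let $z\in M^*$ be a play that follows $\Sigma$. In $M[G*g]$ the set $\lambda$ has size $\omega_1$, and $h$ adds no reals, so $z\in M[G*g]$. Since $\mathbb C$ is countably closed, $z\in M[G]\subseteq V[G]$. Now $j(z)$ is the pointwise image of $z$, so it follows the original strategy. Hence $j(z)\in j(W)$, and $z\in W$. ⊣

In $M[G*g]$ we have $|\lambda|\le\mathfrak c$, and $M^*$ is a subcomplete extension of this model. By Theorem 2.3, Choose has a winning strategy in $\mathcal G(\lambda,W)$ in $M[G*g]$. By Lemma 2.2 she has one in $M[G]$. This strategy is winning in $V[G]$, which has the same plays. ∎

The Main Theorem follows from Fact 4.7 and Theorems 4.5 and 4.8.

**Corollary 4.9.** *If a supercompact cardinal is consistent, then so is $\mathsf{SCFA}+\Diamond$ together with $\mathsf{FA}(\mathbb P)$ for every $\mathbb P$ that preserves all $\Diamond$-sequences. Under $\Diamond$, no other forcing $\mathbb P$ satisfies $\mathsf{FA}(\mathbb P)$.*

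*Proof.* The first assertion follows from the Main Theorem. The second follows from Fact 3.1 and Lemma 3.2. ∎

### 4.4 Separating Maximality from the Forcing Axiom

Neither of our characterizations of subcompleteness is a theorem of $\mathsf{ZFC}$.

Zapletal [Zap95, Theorem 3] proved that if $0^\sharp$ does not exist, then every algebra on which Choose wins is strategically countably closed. Under $\mathsf{CH}$, Namba forcing is subcomplete [Jen14] and adds a countable sequence of ordinals. So the converse of Theorem 2.1 fails in $L$, and $\mathsf{CH}+\mathsf{GR}$ implies that $0^\sharp$ exists.

For the characterization by forcing axioms we use Sakai's model. A *$\Diamond$-model sequence* $\vec K=\langle K_\xi\mid\xi<\omega_1\rangle$ consists of countable transitive models of $\mathsf{ZFC}^-$, with $\xi$ countable in $K_\xi$, such that every $B\subseteq\omega_1$ satisfies $B\cap\xi\in K_\xi$ for stationarily many $\xi$. A forcing is *$\vec K$-subcomplete* if it satisfies Definition 1.4, without condition 3, whenever $\overline N$ and $\overline G$ belong to $K_{\omega_1^{\overline N}}$ and $\overline N$ is countable there.

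**Fact 4.10 (Sakai [Sak26]).** Relative to a supercompact cardinal, it is consistent that the forcing axiom for $\vec K$-subcomplete forcing holds for some $\Diamond$-model sequence $\vec K$. This implies $\mathsf{SCFA}$ and $\Diamond$.

**Proposition 4.11.** *In Sakai's model there is a forcing $\mathbb P$ that satisfies $\mathsf{FA}(\mathbb P)$ and is not subcomplete.*

*Proof.* We use a version of Sakai's club forcing. Let $\mathbb P$ consist of the closed bounded $c\subseteq\omega_1$ such that $c\cap\xi\in K_\xi$ for every limit point $\xi$ of $c$, ordered by end extension.

In the standard setup let $\xi=\omega_1^{\overline N}$. Every elementary embedding of $\overline N$ into $N$ fixes the conditions of $\overline{\mathbb P}$. For generic $\overline G$, the set $\overline C=\bigcup\overline G$ is unbounded in $\xi$. So $\overline G$ is contained in a filter generic over $V$ exactly when $\overline C\cup\{\xi\}$ is a condition, that is, when $\overline C\in K_\xi$.

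This holds if $\overline G\in K_\xi$. Hence $\mathbb P$ and its cones are $\vec K$-subcomplete, with $\sigma'=\sigma$, and $\mathsf{FA}(\mathbb P)$ follows. On the other hand, there are continuum many sets $\overline C$, while $K_\xi$ is countable. So it fails for some $\overline G$, and $\mathbb P$ is not subcomplete. ∎

Thus $\mathsf{SCFA}+\Diamond$ alone does not make the two classes coincide. It could still imply the larger forcing axiom, as the semiproper forcing axiom implies Martin's Maximum by a theorem of Shelah [She87].

**Question 4.12.** Does $\mathsf{SCFA}+\Diamond$ imply $\mathsf{FA}(\mathbb P)$ for every $\mathbb P$ that preserves all $\Diamond$-sequences?
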